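\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Equations over Free Jordan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equation over a free algebra of a variety is a relation
$f(x_1,\ldots,x_{n-1},z)=0$ in which the unknown $z$ really occurs.
The variety satisfies the Freiheitssatz if every such equation has a
solution in some larger algebra of the variety. In characteristic zero
this is known for the variety generated by the special Jordan algebras,
and it was left open for the variety of all Jordan algebras. We prove
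that it fails there, and that exactly four varieties of Jordan algebras
satisfy it. We also determine which Jordan equations are solvable,
completely for $n\le 3$ and up to nilpotent elements for every $n$.
The same results are obtained for alternative algebras.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Jordan algebra} is a commutative algebra satisfying
$(x^2y)x=x^2(yx)$. An associative algebra $R$ becomes a Jordan algebra
$R^+$ under the product $\frac12(ab+ba)$, and a Jordan algebra is
{\it special} if it embeds in some $R^+$. Our algebras need not have an
identity element. We write
\[
L_ab=ab,\qquad U_a=2L_a^2-L_{a^2},\qquad (a,b,c)=(ab)c-a(bc),
\]
and call $(a,b,c)$ an {\it associator}. In $R^+$ the element $U_ab$ is
the associative product $aba$.

The ground field $k$ is algebraically closed of characteristic zero.
Given a variety $\V$ of $k$-algebras, let $F_n$ be its free algebra on
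$x_1,\ldots,x_n$. This algebra is graded by the degree in each
generator, and it contains $F_{n-1}$. The last generator $x_n$ will also
be called $z$, and $(f)$ will denote the ideal of $F_n$ generated by
$f$. For the variety of all Jordan algebras we write $J_n$ in place of
$F_n$.

\begin{definition}
An {\it equation over} $F_{n-1}$ is a relation $f=0$ with
$f\in F_n\setminus F_{n-1}$, $n\geq2$. It is {\it solvable} if some
algebra in $\V$ contains $F_{n-1}$ and an element $c$ with
$f(x_1,\ldots,x_{n-1},c)=0$. Its {\it obstruction} is the ideal
$\ob(f)=(f)\cap F_{n-1}$ of $F_{n-1}$.
\end{definition}

Since $F_n/(f)$ is the universal algebra in which to look for $c$, an
equation is solvable exactly when its obstruction is zero. The variety
$\V$ satisfies the {\it Freiheitssatz} if all of its equations are
solvable.

The name comes from Magnus's theorem on one-relator groups \cite{Mag}.
Shirshov \cite{Sh62} proved the Freiheitssatz for Lie algebras. In
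characteristic zero, Makar-Limanov \cite{ML} proved it for associative
algebras, and Makar-Limanov and Umirbaev \cite{MU} for Poisson algebras.
Kolesnikov, Makar-Limanov and Shestakov \cite{KMS} observed that the
associative theorem passes to the variety generated by the special
Jordan algebras, and they left the following open.

\begin{problem}\label{prob}
Does the variety of all Jordan algebras satisfy the Freiheitssatz?
\end{problem}

The answer is negative. In fact, the positive result of \cite{KMS}
extends to no larger variety of Jordan algebras, and only three
degenerate smaller varieties share it. Our main tool is Zelmanov's
description of prime Jordan algebras \cite{Z83}. One of its classical
consequences is that an element which is an identity both of the special
algebras and of the Albert algebra is nilpotent. We use the same
argument in one-relator quotients. (See Section 7 for alternative
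algebras.)

\section{Special and exceptional algebras}

Let $\pi:J_n\to k\langle x_1,\ldots,x_n\rangle^+$ be the homomorphism
that fixes the generators. Its kernel consists of the {\it
s-identities}, the elements that vanish on all special algebras. The
map $\pi$ factors through $F_n$ whenever $\V$ contains all special
algebras. Shirshov \cite{Sh56} proved that $\pi$ is injective for
$n\le2$.

We write $H_d(k)$ for the Jordan algebra of symmetric $d$-by-$d$
matrices. The {\it Albert algebra} $A$ is the simple $27$-dimensional
Jordan algebra of Hermitian $3$-by-$3$ matrices over the octonions. It
is generated by three elements \cite{AP}. Glennie \cite{Gl} found a
homogeneous s-identity $G(x_1,x_2,x_3)$ of degree $8$ that does not
vanish on $A$.

Makar-Limanov's theorem \cite{ML} says that if
$g\in k\langle x_1,\ldots,x_n\rangle$ involves $z$, then the ideal
generated by $g$ meets $k\langle x_1,\ldots,x_{n-1}\rangle$ in zero.
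Since $\pi$ carries $(f)$ into the associative ideal generated by
$\pi(f)$, we obtain the observation of \cite{KMS} in the following form.

\begin{lemma}\label{lem:special}
Suppose that $\V$ contains all special algebras, and that $\pi(f)$ is
zero or involves $z$. Then $\pi(\ob(f))=0$.
\end{lemma}

Our first main result settles Problem \ref{prob}.

\begin{theorem}\label{thm:var}
Exactly four varieties of Jordan algebras satisfy the Freiheitssatz:
the variety of the zero algebra, the algebras with zero product, the
commutative associative algebras, and the variety generated by the
special algebras.
\end{theorem}

We remark that Theorem \ref{thm:var} is then valid over every field of
characteristic zero. Indeed, forming $\ob(f)$ commutes with extension of
scalars, and the unsolvable equations in Section 5 can be written over
any field over which $\V$ is defined.

The second main result treats a single equation in the variety of all
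Jordan algebras. An ideal is {\it nil} if each of its elements is
nilpotent.

\begin{theorem}\label{thm:crit}
Let $f\in J_n\setminus J_{n-1}$, and consider the conditions
\begin{enumerate}
\item[(a)] $\pi(f)$ is zero or involves $z$;
\item[(b)] the tuples $a\in A^{n-1}$ for which $f(a,z)=0$ has a solution
in $A$ are Zariski dense in $A^{n-1}$.
\end{enumerate}
If $n\le3$, then $f=0$ is solvable if and only if {\rm(a)} holds. If
$n\ge4$, then $\ob(f)$ is nil if and only if both {\rm(a)} and {\rm(b)}
hold.
\end{theorem}

In particular, an equation with $n\geq4$ that violates either condition
is unsolvable. Free Jordan algebras of large rank contain nonzero
nilpotent elements \cite{Med}, so for such $n$ the theorem does not
decide solvability when both conditions hold. The next section does so
for many equations.

\section{Some particular equations}

Theorem \ref{thm:crit} gives short unsolvable equations. The equation
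\begin{equation}\label{eq:glennie}
G(x_1,x_2,z)=x_1
\end{equation}
over $J_2$ violates (a), as does its homogeneous variant with $x_1^8$ on
the right. Every equation over $J_1$ satisfies (a), because $\pi$ is
injective on $J_2$. Hence the Freiheitssatz holds for $n=2$ and fails
for each $n\geq3$.

The trace of $A$ vanishes on associators. Therefore the cubic equation
\begin{equation}\label{eq:assoc}
(x_2,z,x_3)=x_1
\end{equation}
over $J_3$ violates (b), although it satisfies (a). For the same reason,
$(x_1,z,x_2)=x_1$ is solvable over $J_2$ but becomes unsolvable over
$J_3$, where one more generator is merely present.

In the positive direction, the formal implicit function theorem applies
whenever there is a simple scalar solution. Let
$\bar f\in k[x_1,\ldots,x_n]$ be the commutative associative image of
$f\in J_n$.

\begin{theorem}\label{thm:simple}
If $\bar f$ has a zero at which $\partial\bar f/\partial z\neq0$, then
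$f=0$ is solvable. Moreover, every Jordan equation of degree at most $2$
is solvable.
\end{theorem}

\begin{proof}
Let $(\alpha_1,\ldots,\alpha_{n-1},\beta)$ be such a zero. Adjoin an
identity to $J_{n-1}$, and let $\widehat J$ be the completion with
respect to degree. The homomorphism $J_{n-1}\to\widehat J$ given by
$x_i\mapsto\alpha_i+x_i$ preserves components of top degree, so it is
injective. We have
\[
f(\alpha_1+x_1,\ldots,\alpha_{n-1}+x_{n-1},\beta+w)=\gamma w+g(x,w),
\]
where $\gamma$ is a nonzero scalar and each monomial of $g$ is some
$x_i$ or has degree at least $2$. The map $w\mapsto-g(x,w)/\gamma$ is a
contraction on the series without constant term. Its fixed point gives a
solution $\beta+w$.

If $\deg f\le2$, then $f$ is determined by $\bar f$, which therefore
involves $z$. The first statement applies unless $\bar f$ is quadratic
in $z$ with zero discriminant. In that case $f$ is a scalar multiple of
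$(z-\ell)^2$ for a linear form $\ell\in J_{n-1}$, and $z=\ell$ is a
solution.
\end{proof}

Thus (\ref{eq:glennie}) has the fewest variables, and (\ref{eq:assoc})
the least degree, that an unsolvable equation can have.

\section{Prime quotients and a determinant lemma}

A Jordan algebra is {\it nondegenerate} if $U_b\neq0$ for all $b\ne0$.
It is {\it prime} if $U_II'\neq0$ for all nonzero ideals $I,I'$. It is a
{\it central order} in $C$ if its center is nonzero and $C$ is obtained
by inverting the nonzero central elements. We need three results of
Zelmanov, the first from \cite{Z82} and the others from \cite{Z83}.

\begin{theorem}[Zelmanov]\label{thm:Z}
Let $B$ be a Jordan algebra.
\begin{enumerate}
\item If $B$ has no nonzero nil ideals, then $B$ is nondegenerate.
\item If $B$ is prime and nondegenerate, then it is special or a central
order in a form of the Albert algebra.
\item If $B$ is prime and nondegenerate, and satisfies an identity that
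is not an s-identity, then it is a central order in a central simple
algebra. The latter is finite dimensional or is the Jordan algebra of a
nondegenerate symmetric bilinear form.
\end{enumerate}
\end{theorem}

When $B$ is a central order as in (2) or (3), we extend scalars to the
algebraic closure $K$ of the field of fractions of its center. This
embeds $B$ in a simple $K$-algebra $\widetilde B$ that is spanned by
$B$, and so satisfies the same identities. In (2) we get
$\widetilde B=A\otimes_kK$.

In either case $\widetilde B$ has a finite {\it degree} $e$, which is
$3$ for the Albert algebra. We use the following standard facts
\cite[Chapters V and VI]{Jac}. The algebra $\widetilde B$ contains a
copy of $H_e(K)$. Each $b\in\widetilde B$ satisfies its generic minimal
polynomial, so that
\begin{equation}\label{eq:CH}
b^{e+1}-\tr(b)\,b^{e}\in Kb+Kb^2+\cdots+Kb^{e-1}.
\end{equation}
Finally, the generic trace $\tr$ is linear and vanishes on associators.

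The first lemma is a Nullstellensatz. It is how we produce elements of
$\ob(f)$.

\begin{lemma}\label{lem:null}
Let $\V$ be a variety of Jordan algebras and let $f,u\in F_n$. Suppose
that $u$ vanishes at every zero of $f$ in every prime nondegenerate
algebra of $\V$. Then some power of $u$ lies in $(f)$.
\end{lemma}

\begin{proof}
Suppose not. By Zorn's lemma there is an ideal $P$ that is maximal among
those containing $f$ and no power of $u$. Let $v$ be the image of $u$ in
$B=F_n/P$. Then $v$ is not nilpotent, and every nonzero ideal of $B$
contains a power of $v$. Hence $B$ has no nonzero nil ideals, and it is
nondegenerate by Theorem \ref{thm:Z}(1). It is also prime, since
$U_{v^i}v^j=v^{2i+j}\neq0$. The images of the generators form a zero of
$f$ in $B$ at which $u$ does not vanish, a contradiction.
\end{proof}

The second lemma realizes determinants by Jordan polynomials. It is a
version of the technique of alternating polynomials developed by
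Razmyslov \cite{Raz}. By an {\it operator in} $x_1,\ldots,x_m$ we mean a
linear combination of products of the $L_v$ with $v\in J_m$. Given such
operators $P_1,\ldots,P_r$, put
\begin{equation}\label{eq:D}
D(y_1,\ldots,y_r)=\sum_{\sigma\in S_r}\sgn(\sigma)\,
P_1L_{y_{\sigma(1)}}P_2L_{y_{\sigma(2)}}\cdots P_rL_{y_{\sigma(r)}}.
\end{equation}
This expression is multilinear and alternating in the $y_j$. We write
$D_a$ for the result of substituting a tuple $a$ for $x_1,\ldots,x_m$ in
the $P_i$.

\begin{lemma}\label{lem:det}
Let $B$ be a finite dimensional simple Jordan $k$-algebra with identity
$1$, generated by $a=(a_1,\ldots,a_m)$. Let $\lambda_1,\ldots,\lambda_r$
be linear forms on $B$. Then the $P_i$ can be chosen so that
\[
D_a(b_1,\ldots,b_r)\,1=\det\big(\lambda_i(b_j)\big)\cdot1
\qquad(b_1,\ldots,b_r\in B).
\]
\end{lemma}

\begin{proof}
The multiplications of $B$ act irreducibly on $B$, so they generate
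$\End(B)$ by Burnside's theorem. As $a$ generates $B$, we may choose
$P_i$ whose value at $a$ is the map $b\mapsto\lambda_i(b)1$. The term of
(\ref{eq:D}) indexed by $\sigma$ then sends $1$ to
$\sgn(\sigma)\prod_i\lambda_i(b_{\sigma(i)})\cdot1$.
\end{proof}

The last lemma is used in the proofs of both main theorems.

\begin{lemma}\label{lem:a}
Suppose that $\V$ contains all special algebras. Let $n\ge3$ and
$f\in F_n$. If $\pi(f)$ is nonzero and does not involve $z$, then
$\ob(f)$ is not nil.
\end{lemma}

\begin{proof}
Write $x=x_1$, $y=x_2$ and $V_i=U_yL_{x^i}$, and set
\[
t=\sum_{\sigma\in S_4}\sgn(\sigma)\,
V_{\sigma(1)}V_{\sigma(2)}V_{\sigma(3)}V_{\sigma(4)}\,y.
\]
This is alternating and multilinear in the four entries
$x,x^2,x^3,x^4$. By (\ref{eq:CH}), these are linearly dependent whenever
$x$ lies in an algebra $A\otimes_kK$. Thus $t$ vanishes on all such
algebras.

On the other hand, $\pi(t)\neq0$. In the free associative algebra, $V_i$
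sends $w$ to $\frac12(yx^iwy+ywx^iy)$. If the second term is taken at
any of the four steps, the resulting word ends in at most four letters
$y$. Hence $yxyx^2yx^3yx^4y^5$ arises only from the identity
permutation, and its coefficient in $\pi(t)$ is $1/16$.

Now let $p=f(x_1,\ldots,x_{n-1},0)$, so that $\pi(p)=\pi(f)$, and put
$u=U_pt\in F_{n-1}$. In a special algebra $p$ and $f$ take the same
values, so $u$ vanishes at each zero of $f$. On $A\otimes_kK$ the
element $u$ vanishes identically. By Theorem \ref{thm:Z}(2) and Lemma
\ref{lem:null}, some power of $u$ lies in $\ob(f)$. This power is not
nilpotent, because $\pi(u)=\pi(p)\pi(t)\pi(p)$ is a nonzero element of a
domain.
\end{proof}

\section{Only four varieties satisfy the Freiheitssatz}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We first check the four listed varieties. The variety of the zero
algebra has no equations. For algebras with zero product, $(f)=kf$. For
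commutative associative algebras, every nonzero multiple of $f$ involves
$z$. For the variety generated by the special algebras, $\pi$ is
injective on $F_n$, so $\pi(f)$ involves $z$ and Lemma
\ref{lem:special} applies.

Let $\V$ be any other variety of Jordan algebras. There are three cases.

\smallskip
{\it Case 1: the algebra $k$ is not in $\V$.} Some multihomogeneous
identity of $\V$ then fails in $k$. Setting all its variables equal
shows that $\V$ satisfies $x^N=0$ for some $N$. Since $\V$ has nonzero
products, $x_1z\neq0$ in $F_2$, and so $f=x_1-x_1z$ is not in $F_1$.
Modulo $f$ we have $x_1=L_z^jx_1$ for all $j$.

Now $L_b$ is nilpotent whenever $b$ is. This follows by induction on the
nilpotency index of $b$, since $2L_b^2=U_b+L_{b^2}$, the two summands
commute, and $U_b^j=U_{b^j}$. Therefore $\ob(f)$ contains the nonzero
element $x_1$.

\smallskip
{\it Case 2: $\V$ contains all special algebras.} They do not generate
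$\V$, so some multihomogeneous s-identity $s$ is nonzero in some $F_n$.
After renaming variables, we may assume that $n\geq3$ and that $s$ has
positive degree in $z$. Then $f=x_1-s$ is not in $F_{n-1}$, and
$\pi(f)=x_1$. By Lemma \ref{lem:a}, the equation $f=0$ is unsolvable.

\smallskip
{\it Case 3: $\V$ contains $k$ but not all special algebras.} The
algebra $k$ generates the variety of commutative associative algebras,
so $\V$ is not associative. Also, $\V$ satisfies an identity $w$ with
$\pi(w)\neq0$. For large $r$ the polynomial $\pi(w)$ does not vanish on
$M_r(k)$. Moreover, $M_r(k)^+$ embeds in $H_{2r}(k)$, since the matrices
$\operatorname{diag}(b,b^T)$ are self-adjoint for a hyperbolic form.
Hence there is a largest integer $d\geq1$ with $H_d(k)\in\V$.

Choose generators $a=(a_1,\ldots,a_m)$ of $H_d(k)$ with $m\geq3$,
\[
a_1=\operatorname{diag}(1,2,\ldots,d),\qquad a_2=1.
\]
The matrices $a_1,\ldots,a_1^d$ are linearly independent, and
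$\tr(a_1)\neq0$. By (\ref{eq:CH}), the $d$ matrices
$a_1,\ldots,a_1^{d-1},a_1^{d+1}$ are also independent. Let
$\lambda_1,\ldots,\lambda_d$ be linear forms dual to them, and take $D$
from Lemma \ref{lem:det}. Put $n=m+1$ and
\[
u=D(x_1,\ldots,x_1^{d-1},x_1^{d+1})\,x_2\in F_{n-1},
\qquad f=x_1-(x_2,z,x_3).
\]
Then $u(a)=1$, so $u$ is not nilpotent. Since $\V$ is not associative,
$f\notin F_{n-1}$.

Let $b=(b_1,\ldots,b_n)$ be a zero of $f$ in a prime nondegenerate
algebra $B\in\V$. Theorem \ref{thm:Z}(3) applies to $B$. If
$\widetilde B$ has degree $e$, then
$H_e(k)\subseteq\widetilde B\in\V$, and so $e\le d$. We claim that
\[
b_1^{d+1}\in Kb_1+\cdots+Kb_1^{d-1}.
\]
If $e<d$, this holds because, by (\ref{eq:CH}), the elements
$b_1,\ldots,b_1^e$ span all positive powers of $b_1$. If $e=d$, it
follows from (\ref{eq:CH}) and $\tr(b_1)=\tr(b_2,b_n,b_3)=0$.

As $D$ is alternating and $K$-multilinear on $\widetilde B$, the claim
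shows that $u$ vanishes at $b$. By Lemma \ref{lem:null}, a power of $u$
lies in $\ob(f)$. This power is nonzero, so $f=0$ is unsolvable.
\end{proof}

\section{Solutions up to nilpotent elements}

To prove Theorem \ref{thm:crit}, we must turn a failure of (b) into an
element of the obstruction. This is done by the next lemma.

\begin{lemma}\label{lem:b}
Let $m\geq3$, and let $Z$ be a proper Zariski closed subset of $A^m$
that is invariant under the automorphisms of $A$. Then there is an
s-identity $u\in J_m$ that vanishes on $Z$ and is not nilpotent.
\end{lemma}

\begin{proof}
Fix a basis of $A$. For a list $y=(y_1,\ldots,y_{27})$ of elements of
$J_m$, let $[y]$ be the polynomial function on $A^m$ given by
\[
[y](b)=\det\big(y_1(b),\ldots,y_{27}(b)\big).
\]
We first find a nonzero combination of products of such determinants
that vanishes on $Z$.

Since $A$ is generated by three elements, there is a list $w$ with
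$[w]\neq0$. Let $\Omega\subseteq A^m$ be the open set on which $[w]$
does not vanish. For $b\in\Omega$ the $w_i(b)$ form a basis of $A$. Let
$\tau(b)$ be the vector of coordinates, in this basis, of
$b_1,\ldots,b_m$ and of all the products $w_i(b)w_j(b)$. By Cramer's
rule, each entry of $\tau$ has the form $[y]/[w]$.

If $\tau(b)=\tau(b')$, then the linear map $w_i(b)\mapsto w_i(b')$ is an
automorphism of $A$ that takes $b$ to $b'$. Consequently,
$\tau(\Omega\cap Z)$ and $\tau(\Omega\setminus Z)$ are disjoint. Let $Y$
be the closure of $\tau(\Omega)$, which is irreducible. The set
$\tau(\Omega\setminus Z)$ is constructible and dense in $Y$, so it
contains a nonempty open subset of $Y$. Hence there is a polynomial
$\Phi$ that vanishes on $\tau(\Omega\cap Z)$ but not on all of $Y$.

Take $q>\deg\Phi$ and set $\varphi=[w]^q\,(\Phi\circ\tau)$. This is a
nonzero polynomial function on $A^m$ of the form
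\begin{equation}\label{eq:phi}
\varphi=\sum_\alpha\gamma_\alpha\,[y^{\alpha,1}]\cdots[y^{\alpha,q}],
\qquad\gamma_\alpha\in k.
\end{equation}
Each product contains a factor $[w]$, so $\varphi$ vanishes outside
$\Omega$. It therefore vanishes on all of $Z$.

We now convert $\varphi$ into a Jordan polynomial. Choose $a\in A^m$
with $\varphi(a)\neq0$ and $G(a_1,a_2,a_3)\neq0$. Then $a\in\Omega$, so
$a$ generates $A$. The values at $a$ of the s-identities in $J_m$ form a
nonzero ideal of the simple algebra $A$. Thus some s-identity $s\in J_m$
has $s(a)=1$.

Apply Lemma \ref{lem:det} to $a$ and the $27$ coordinate forms of $A$.
For every $b\in A^m$, the map $D_b$ is alternating and multilinear in
$27$ vectors of the $27$-dimensional space $A$. Hence
\[
D_b(c_1,\ldots,c_{27})=\det(c_1,\ldots,c_{27})\,E(b)
\]
for some $E(b)\in\End(A)$, and by construction $E(a)1=1$. With the
notation of (\ref{eq:phi}), put
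\[
u=\sum_\alpha\gamma_\alpha\,D(y^{\alpha,1})\cdots D(y^{\alpha,q})\,s
\in J_m .
\]
This lies in the ideal generated by $s$, so it is an s-identity. Its
values on $A^m$ are
\[
u(b)=\varphi(b)\,E(b)^q\,s(b).
\]
Therefore $u$ vanishes on $Z$. Finally, $u(a)=\varphi(a)\cdot1$, so $u$
is not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If (a) fails, then $n\geq3$, because $\pi$ is injective on $J_2$. Lemma
\ref{lem:a} then shows that $\ob(f)$ is not nil, and in particular not
zero.

Suppose that (a) holds. By Lemma \ref{lem:special}, $\ob(f)$ consists of
s-identities in $n-1$ variables. For $n\le3$ these are zero by
Shirshov's theorem, which finishes that case. Assume from now on that
$n\geq4$.

If (b) holds, then each $u\in\ob(f)$ vanishes on a dense subset of
$A^{n-1}$. It is therefore an identity of $A$, and of every
$A\otimes_kK$. By Theorem \ref{thm:Z}(2), $u$ vanishes on all prime
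nondegenerate algebras. Lemma \ref{lem:null}, applied with the zero
relation, shows that $u$ is nilpotent.

If (b) fails, let $Z$ be the closure of the set of tuples described in
(b). It is proper and invariant under automorphisms, so Lemma
\ref{lem:b} provides an element $u\in J_{n-1}$. This $u$ vanishes on all
special algebras and at every zero of $f$ in $A^n$. By Hilbert's
Nullstellensatz, applied to the coordinates of $f$ and $u$, it also
vanishes at every zero of $f$ in $(A\otimes_kK)^n$. Theorem
\ref{thm:Z}(2) and Lemma \ref{lem:null} now place a power of $u$ in
$\ob(f)$. Hence $\ob(f)$ is not nil.
\end{proof}

We remark that the failure is more drastic for Jordan algebras with
identity, where a single relation can collapse the whole algebra. The
relation
\[
\big(G(x_1,x_2,x_3),\,x_1,\,x_2\big)=1
\]
cannot hold in a nonzero special algebra. Nor can it hold in
$A\otimes_kK$, where the two sides have traces $0$ and $3$. The proof of
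Lemma \ref{lem:null}, with $u=1$, shows that the unital Jordan algebra
with three generators and this one relation is zero.

\section{Alternative algebras}

An algebra is {\it alternative} if it satisfies $(x,x,y)=(y,x,x)=0$. For
such algebras, let $\pi$ be the natural map to the free associative
algebra. Associative algebras now play the part of special algebras, and
the $8$-dimensional octonion algebra $O$ plays the part of $A$. The
facts quoted below can be found in \cite{ZSSS}, apart from Posner's
theorem \cite{Row}.

\begin{theorem}\label{thm:alt}
Exactly four varieties of alternative algebras satisfy the
Freiheitssatz: the variety of the zero algebra, the algebras with zero
product, the commutative associative algebras, and the associative
algebras. Moreover, Theorem \ref{thm:crit} holds for free alternative
algebras, with $O$ in place of $A$.
\end{theorem}

\begin{proof}
We list the changes to Sections 4--6. The map $\pi$ is injective for
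$n\le2$ by Artin's theorem. The algebra $O$ is simple and generated by
three elements, and the associator $(x_1,x_2,x_3)$ replaces $G$.

In Lemma \ref{lem:null} we use algebras that are prime, in the sense
that $II'\neq0$ for nonzero ideals $I,I'$. The quotient in its proof is
prime because $v^iv^j\neq0$. By the theorem of Kleinfeld and Slater, a
prime alternative algebra of characteristic zero is associative or a
central order in an octonion algebra. By Posner's theorem, a prime
associative algebra with a polynomial identity is a central order in a
finite dimensional central simple algebra. These two results replace
Theorem \ref{thm:Z}. Now $\widetilde B$ is either $M_e(K)$, of degree
$e$, or $O\otimes_kK$, of degree $e=2$. In both cases it contains
$M_e(K)$ and satisfies (\ref{eq:CH}), and its trace vanishes on
commutators.

In Lemma \ref{lem:det} the operators $P_i$ are built from both left and
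right multiplications. In Lemma \ref{lem:a} we take
\[
t=\sum_{\sigma\in S_3}\sgn(\sigma)\,
x^{\sigma(1)}yx^{\sigma(2)}yx^{\sigma(3)},\qquad u=pt.
\]
Lemma \ref{lem:b} and the proof of Theorem \ref{thm:crit} are unchanged,
with $8$ in place of $27$.

In Case 1 of Section 5, take $f=x_1-zx_1$ and use $L_z^j=L_{z^j}$. Case
2 is unchanged. In Case 3, replace $H_d(k)$ by $M_d(k)$ and take
$f=x_1-(x_2z-zx_2)$. This involves $z$, because a commutative
alternative algebra of characteristic zero is associative, and so $\V$
is not commutative.
\end{proof}

For example, the alternative equations $(x_1,x_2,z)=x_1$ with $n=3$ and
$x_2z-zx_2=x_1$ with $n=4$ are unsolvable. In neither setting do we
determine which equations with $n\ge4$ have an obstruction that is nil
but not zero.

\end{document}
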